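\documentclass[titlepage,11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\bigskip\noindent(#1) {\em #2}\par\bigskip\noindent}
\newtheorem{thm}{}[section]

\title{Polygon visibility graphs are polynomially $\chi$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The visibility graph of a simple polygon joins two of its vertices if the segment between them does not leave the polygon.
Davies, Krawczyk, McCarty and Walczak proved that if such a graph has clique number $\omega$, then its chromatic number is at
most $3\cdot 4^{\omega-1}$. Their work left open whether there is a polynomial bound. Here we prove that there is:
$O(\omega^2\log\omega)$ colours suffice, for these graphs and for all their induced subgraphs. This is best possible apart from
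the logarithm, since we also construct induced subgraphs that need $\binom{\omega+1}{2}$ colours.
\end{abstract}

\section{Introduction}
Answering a question of K\'ara, P\'or and Wood~\cite{kpw}, Davies, Krawczyk, McCarty and Walczak~\cite{dkmw} proved:
\begin{thm}\label{exponential}
If $G$ is an induced subgraph of a polygon visibility graph, then $\chi(G)\le 3\cdot 4^{\omega(G)-1}$.
\end{thm}
(Here $\chi$ is chromatic number and $\omega$ is clique number. The {\em visibility graph} of a simple polygon has the same
vertices as the polygon, and two of them are adjacent when the segment joining them avoids its exterior.)

A class of graphs is {\em $\chi$-bounded} if, over all induced subgraphs of its members, $\chi$ is at most some function of
$\omega$. It is {\em polynomially $\chi$-bounded} if some polynomial will serve as this function (see~\cite{survey}).
Bria\'nski, Davies and Walczak~\cite{bdw} showed that the first property does not imply the second. So \ref{exponential} leaves
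the following open:
\begin{thm}\label{problem}
{\bf Problem:} Is the class of polygon visibility graphs polynomially $\chi$-bounded?
\end{thm}
For some related geometric classes, exponential bounds have been replaced by polynomial ones. For circle graphs this was done by
Davies and McCarty~\cite{circle}, and Davies~\cite{davies} then found the right order, $\omega\log\omega$. For grounded L-graphs it
was done in~\cite{grounded}. But for visibility graphs, to our knowledge, there was no subexponential upper bound and no
superlinear lower bound.

The geometry can be removed from \ref{problem}. A graph with a linear order on its vertices is {\em capped} if $ad$ is an edge
whenever $a<b<c<d$ and $ac,bd$ are edges. Induced subgraphs of capped graphs are capped. The following is proved in~\cite{dkmw},
for polygon visibility graphs and for the wider class of ``curve pseudo-visibility graphs'' defined there:
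\begin{thm}\label{three}
The vertex set of every polygon visibility graph, and of every curve pseudo-visibility graph, can be partitioned into three sets,
each inducing a subgraph that is capped under some order.
\end{thm}
Our main result is a polynomial bound for capped graphs:
\begin{thm}\label{main}
Every capped graph with clique number $\omega\ge 2$ has chromatic number at most $640\,\omega^2\lceil\log_2\omega\rceil$.
\end{thm}
Combining this with \ref{three} solves \ref{problem}:
\begin{thm}\label{polygon}
Let $G$ be an induced subgraph of a polygon visibility graph, or of a curve pseudo-visibility graph, with clique number
$\omega\ge 2$. Then $\chi(G)\le 1920\,\omega^2\lceil\log_2\omega\rceil$.
\end{thm}
The exponent two cannot be reduced, because we will also show:
\begin{thm}\label{lower}
For every integer $\omega\ge 1$, some induced subgraph of a polygon visibility graph has clique number at most $\omega$ and
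chromatic number at least $\binom{\omega+1}{2}$.
\end{thm}
We do not know whether the logarithm in \ref{main} is needed, or whether \ref{lower} holds without passing to an induced subgraph.

The proof of \ref{exponential} divides the edges of a capped graph into $\omega-1$ triangle-free capped layers, colours each layer,
and takes the product of the colourings. We use essentially the same layers, but we must avoid the product. Our way of doing so resembles an
idea of Scott, Seymour and Spirkl~\cite{stars}. To colour graphs with an excluded star-forest, they split the graph into three
parts. The first has clique number at most $t$; the second has clique number at most $\omega-t$, since each of its cliques can be
extended by $t$ vertices; and the third costs only polynomially many colours. We make a similar split at every vertex at once. Each
vertex $v$ receives its own value of $t$. Apart from some exceptional edges, the earlier neighbours of $v$ have clique number at
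most $t$, and the later ones have clique number at most $\omega-t$. The value of $t$ is then used as part of the colour of $v$.
The main work, in \ref{tworanks}, is to make the exceptional edges sparse. There we repeatedly choose the less crowded of two
intervals, somewhat as in the balancing argument of~\cite{circle}.

\section{The proof}
Throughout this section, $G$ is a capped graph with vertex set $\{1,\ldots,n\}$, in the natural order. When we say that $uv$ is an
edge, we imply that $u<v$, and we call $u$ its {\em left end} and $v$ its {\em right end}. The {\em rank} $\rho(uv)$ of an edge $uv$ is the
size of the largest clique whose members are all adjacent to $v$ and at most $u$. Thus $1\le \rho(uv)\le \omega(G)-1$.

\begin{thm}\label{rank}
The following hold.
\begin{itemize}
\item[{\rm(a)}] If $a\le b<c\le d$ and $ac,bd$ are edges, then $ad$ is an edge, and $\rho(ac)\le\rho(ad)\le\rho(bd)$.
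\item[{\rm(b)}] If $u\le y<v<z\le x$ and $uv,vx,yz$ are edges, then $\rho(vx)>\rho(uv)$.
\end{itemize}
\end{thm}
\Proof
In (a), it is trivial that $ad$ is an edge if $a=b$ or $c=d$, and otherwise this holds because $G$ is capped. For the same reason,
every neighbour $w\le a$ of $c$ is adjacent to $d$, and so $\rho(ac)\le\rho(ad)$. Also $\rho(ad)\le\rho(bd)$, since $a\le b$.

For (b), let $K$ be a clique of size $\rho(uv)$ whose members are adjacent to $v$ and at most $u$, and let $w\in K$. By (a) applied to
$wv,yz$, we see that $wz$ is an edge. By (a) applied to $wz,vx$, we see that $wx$ is an edge. So every member of the clique
$K\cup\{v\}$ is adjacent to $x$ and at most $v$. This proves \ref{rank}.~\bbox

Ranks give the split described in the introduction. The left ends of the edges $uv$ of rank at most $t$ have clique number at most
$t$. By the proof of (a), the right ends of the edges $vx$ of rank at least $t$ are all complete to one clique of size $t$, and so they
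have clique number at most $\omega(G)-t$.

For each $t$, the edges of rank $t$ form a capped graph, by \ref{rank}(a). This graph has no triangle, by \ref{rank}(b) with $y=u$ and
$z=x$. Such graphs have bounded chromatic number~\cite{dkmw}; we include a short proof.

\begin{thm}\label{trianglefree}
Every triangle-free capped graph is $8$-colourable.
\end{thm}
\Proof
We may assume that the graph is connected. Let $v_0$ be its first vertex, and let $L_i$ be the set of vertices at distance $i$ from
$v_0$. It is enough to show that for $i\ge 1$, each component $C$ of the subgraph induced on $L_i$ is $4$-colourable. Let $p,q$ be the
first and last vertices of $C$.

We claim that each vertex $v_i$ of $C$ has a neighbour outside $[p,q]$. Take a path $v_i,v_{i-1},\ldots,v_0$ with $v_h\in L_h$ for all
$h$. Since $v_0<p$, there is a largest $h$ with $v_h\notin[p,q]$. Suppose that $h\le i-2$. Then $v_{h+1}$ lies in $[p,q]$ and not in $C$.
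Since $C$ is connected, it has an edge $ab$ with $a<v_{h+1}<b$. As the graph is capped, $v_h$ is adjacent to $b$ if $v_h<p$, and to $a$ if
$v_h>q$. Both are impossible, since $a,b\in L_i$. So $h=i-1$, as claimed.

Let $C^+$ be the set of vertices of $C$ with a neighbour greater than $q$. Suppose that $a<b<c$ belong to $C^+$ and $ab,ac$ are edges.
Let $y>q$ be adjacent to $b$. Then $ay$ is an edge, and so $\{a,b,y\}$ is a triangle, a contradiction. Thus each vertex of $C^+$ has at most one later
neighbour in $C^+$, and so $C^+$ induces a forest. The other vertices of $C$ all have a neighbour less than $p$, and so by symmetry they
also induce a forest. This proves \ref{trianglefree}.~\bbox

Two intervals $[a,c]$ and $[b,d]$ {\em cross} if $a<b<c<d$ or $b<a<d<c$. Kostochka~\cite{kostochka} proved that triangle-free circle
graphs are $5$-colourable (see also~\cite{ageev}). Since common endpoints of intervals can be separated without changing which pairs cross,
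this gives:
\begin{thm}\label{five}
Every finite family of intervals, no three of which pairwise cross, can be partitioned into five subfamilies, none containing two
intervals that cross.
\end{thm}

Suppose that at every vertex, the edges arriving from the left had smaller rank than the edges leaving to the right. Then we could
colour each vertex by a threshold separating these ranks, and $\omega(G)$ colours would suffice. The next result deals with the vertices where
this fails, for one pair of ranks at a time.

\begin{thm}\label{tworanks}
Let $j<k$, and let $X$ be the set of all vertices that are both the right end of an edge of rank $k$ and the left end of an edge of rank
$j$. Then $X$ can be partitioned into two sets $X^-,X^+$ such that for every vertex $u$,
\begin{itemize}
\item there are at most ten edges $uv$ of rank $k$ with $v\in X^-$; and
\item there are at most ten edges $vu$ of rank $j$ with $v\in X^+$.
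\end{itemize}
\end{thm}
\Proof
For $v\in X$, let $l(v)$ be least such that $l(v)v$ is an edge of rank $k$, and let $r(v)$ be greatest such that $vr(v)$ is an edge of rank
$j$. Let $I_v$ be the real interval $[l(v),r(v)]$. We call $[l(v),v]$ and $[v,r(v)]$ the {\em left side} and the {\em right side} of $v$.

\step{1}{If $v,w\in X$ are distinct and $I_v\subseteq I_w$, then $I_v$ is contained in a side of $w$. In particular $I_v\ne I_w$.}
Otherwise $l(v)<w<r(v)$. Then one of the edges $l(v)v$, $vr(v)$ is an edge $yz$ with $l(w)\le y<w<z\le r(w)$. By \ref{rank}(b),
$\rho(wr(w))>\rho(l(w)w)$, that is, $j>k$, a contradiction. This proves (1).

\step{2}{No three of the intervals $I_v\;(v\in X)$ pairwise cross.}
First we show that if $v,w\in X$ and $l(v)<l(w)<r(v)<r(w)$, then $v\le l(w)$ and $r(v)\le w$. Suppose that $v>l(w)$. If $v<w$, then
\ref{rank}(a), applied to $l(v)v$ and $l(w)w$, shows that $l(v)w$ is an edge of rank $k$, contrary to the choice of $l(w)$. If $v>w$, then
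\ref{rank}(a), applied to $l(v)v$ and $wr(w)$, shows that $k\le j$, which is false. Thus $v\le l(w)<w$. Now if $r(v)>w$, then \ref{rank}(a),
applied to $vr(v)$ and $wr(w)$, shows that $vr(w)$ is an edge of rank $j$, contrary to the choice of $r(v)$. So $r(v)\le w$.

If $I_u,I_v,I_w$ pairwise cross, with $l(u)<l(v)<l(w)$, it follows that $v\le l(w)<r(u)\le v$, which is impossible. This proves (2).

\bigskip
For $v\in X$, define
$$T^-(v)=\{u+1/2:\ uv\text{ is an edge of rank }k\},$$
$$T^+(v)=\{u-1/2:\ vu\text{ is an edge of rank }j\}.$$
These sets contain no integers. They are subsets of the left and right sides of $v$ respectively, and we call them the {\em target sets} of those sides.

\step{3}{If $v,w\in X$ are distinct and $I_v\subseteq I_w$, then neither $T^+(w)$ nor $T^-(w)$ meets both sides of $v$.}
Suppose that $T^+(w)$ meets both. By (1), $I_v$ is contained in the right side of $w$, and so there are edges $wa,wb$ of rank $j$ with
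$$w\le l(v)<a\le v<b\le r(v).$$
By \ref{rank}(a), applied to $wa$ and $l(v)v$, we see that $wv$ is an edge and $\rho(wv)\ge j$. Then \ref{rank}(b), applied to $wv$, $vr(v)$ and
$wb$, gives $\rho(vr(v))>j$, a contradiction.

Now suppose that $T^-(w)$ meets both. By (1), $I_v$ is contained in the left side of $w$, and so there are edges $aw,bw$ of rank $k$ with
$$l(v)\le a<v\le b<r(v)\le w.$$
By \ref{rank}(a), applied to $vr(v)$ and $bw$, we see that $vw$ is an edge and $\rho(vw)\le k$. But \ref{rank}(b), applied to $l(v)v$, $vw$ and
$aw$, gives $\rho(vw)>k$, a contradiction. This proves (3).

\step{4}{Let $Y\subseteq X$, where no two of the intervals $I_v\;(v\in Y)$ cross. Then we can choose a side of each $v\in Y$ in such a way
that no point belongs to the target sets of more than two chosen sides.}
Number $Y$ as $v_1,v_2,\ldots$, in order of non-increasing length of $I_{v_i}$. For $i=1,2,\ldots$ in turn, we will choose a side $S_i$ of $v_i$,
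with target set $T_i$ say, such that at most one of $T_1,\ldots,T_{i-1}$ meets $S_i$.

Suppose that $S_1,\ldots,S_{i-1}$ have been chosen. If $h<i$ and $T_h$ meets $I_{v_i}$, then $I_{v_h}$ and $I_{v_i}$ have a common interior
point. They do not cross, and so $I_{v_i}\subseteq I_{v_h}$. Hence $I_{v_i}\subseteq S_h$ by (1), and $T_h$ meets only one side of $v_i$ by (3).
If there is such a value of $h$, take the largest. Every other one of $T_1,\ldots,T_{i-1}$ that meets $I_{v_i}$ has index less than $h$ and meets
$S_h$, and so there is at most one other. Thus at most two of $T_1,\ldots,T_{i-1}$ meet $I_{v_i}$, and neither meets both sides of $v_i$. So some side
of $v_i$ meets at most one of them, and we take this side to be $S_i$.

Finally, if a point belongs to $T_i$, then it belongs to $S_i$, and hence to at most one of $T_1,\ldots,T_{i-1}$. Taking $i$ as large as
possible proves (4).

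\bigskip
By (2) and \ref{five}, $X$ can be partitioned into five sets to which (4) applies. Let $X^-$ be the set of vertices whose left side is chosen,
and let $X^+$ be the remainder of $X$. Each of the points $u+1/2$ and $u-1/2$ belongs to the target sets of at most ten chosen sides. This
proves \ref{tworanks}.~\bbox

We can now prove \ref{main}, in the following form:
\begin{thm}\label{main2}
If $\omega(G)=\omega\ge 2$, then $\chi(G)\le 640\,\omega^2\lceil\log_2\omega\rceil$.
\end{thm}
\Proof
For each pair $\{j,k\}$ with $1\le j<k\le\omega-1$, let $X^-_{jk},X^+_{jk}$ be as in \ref{tworanks}. We say that this pair {\em excuses at $v$}
every edge $uv$ of rank $k$ if $v\in X^-_{jk}$, and every edge $vx$ of rank $j$ if $v\in X^+_{jk}$. By \ref{tworanks}, for each vertex $u$,
each pair excuses at most twenty of the edges incident with $u$ at their other end.

Let $s(v)$ be the largest rank of an edge $uv$ that is not excused at $v$ by any pair, or $1$ if there is no such edge. Let $t(v)$ be the
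smallest rank of an edge $vx$ that is not excused at $v$ by any pair, or $\omega-1$ if there is no such edge.

\step{1}{Every edge $uv$ of rank $k>t(v)$ is excused at $v$ by $\{t(v),k\}$, and every edge $vx$ of rank $j<s(v)$ is excused at $v$ by
$\{j,s(v)\}$. Consequently $s(v)\le t(v)$.}
Let $uv$ have rank $k>t$, where $t=t(v)$. Then $t<\omega-1$, and so there is an edge $vx$ of rank $t$ that is not excused at $v$. Thus $v$ belongs
to $X^-_{tk}\cup X^+_{tk}$ but not to $X^+_{tk}$, and the first assertion follows. The second is proved in the same way. If $s(v)>t(v)$, then
$s(v)>1$, and so some edge $uv$ of rank $s(v)$ is not excused at $v$, contrary to the first assertion. This proves (1).

\bigskip
For each vertex $v$, choose an integer $m(v)$ with $s(v)\le m(v)\le t(v)$, divisible by as high a power of two as possible. For
$1\le m\le \omega-1$, let $V_m$ be the set of vertices $v$ with $m(v)=m$. Let $p_m$ be the largest power of two that divides $m$, and let
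$W_m$ be the set of integers strictly between $m-p_m$ and $m+p_m$.

\step{2}{Every edge of $G[V_m]$ with rank different from $m$ is excused at one of its ends by a pair that meets $W_m$.}
Since $m-p_m$ and $m+p_m$ are multiples of $2p_m$, it follows that $s(v),t(v)\in W_m$ for all $v\in V_m$. Let $uv$ be an edge of $G[V_m]$ of
rank $k>m$. If $k>t(v)$, then by (1), $uv$ is excused at $v$ by $\{t(v),k\}$, which meets $W_m$. If $k\le t(v)$, then $k\in W_m$; and since
$k>s(v)$, the edge $uv$ is excused at $v$ by some pair, which must contain $k$. In the same way, an edge $uv$ of $G[V_m]$ of rank less than $m$
is excused at $u$ by a pair that meets $W_m$. This proves (2).

\step{3}{$\chi(G[V_m])\le 640\,p_m\,\omega$.}
Direct each edge of $G[V_m]$ with rank different from $m$ towards an end at which it is excused as in (2). At most $(2p_m-1)\omega$ pairs meet
$W_m$, and so every vertex has out-degree at most $d=20(2p_m-1)\omega$. The graph formed by these edges is therefore $2d$-degenerate, and can be
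coloured with $2d+1\le 80\,p_m\,\omega$ colours. The edges of rank $m$ form an $8$-colourable graph, by \ref{trianglefree}. The product of the two
colourings proves (3).

\bigskip
There are $\lceil\log_2\omega\rceil$ powers of two less than $\omega$ (including $1$). For each such power $p$, fewer than $\omega/p$ of the
integers $m\in\{1,\ldots,\omega-1\}$ satisfy $p_m=p$. So by (3),
$$\chi(G)\le\sum_{m=1}^{\omega-1}640\,p_m\,\omega\le 640\,\omega^2\lceil\log_2\omega\rceil.$$
This proves \ref{main2}, and hence \ref{main} and \ref{polygon}.~\bbox

\section{The lower bound}
To prove \ref{lower}, we take a strategy that forces many colours on-line, and build one graph that contains every branch of it. This method goes
back to Burling~\cite{burling}. It was developed by Krawczyk and Walczak~\cite{online}, who obtained the same bound $\binom{\omega+1}{2}$ for
interval filament graphs.

A {\em terrain} is a nonempty finite set of points in the plane, no two on a vertical line and no three collinear. Two of its points {\em see}
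each other if every point of the terrain that is horizontally between them lies below the line through them. If there are at least two points, join consecutive points by
segments, and join the first and last to a new point far above. This gives a simple polygon, and two points of the terrain are adjacent in its
visibility graph exactly when they see each other. The maps $(x,y)\mapsto(x,\mu x+\delta y)$ with $\delta>0$ do not change which pairs see each
other, and nor do sufficiently small perturbations.

Let $T,T'$ be terrains, let $p,q\in T$ be distinct, and let $q'\in T'$. If $p$ is to the left of $q$, we say that $q'$ is {\em exposed to $p$}
if all points of $T'$ to the left of $q'$ lie below the line through $q'$ parallel to $pq$. If $p$ is to the right of $q$, we make the same
definition with ``right'' in place of ``left''.

\begin{thm}\label{replace}
Let $T,T'$ be terrains and let $q\in T$. Suppose that no line through two points of $T'$ is parallel to a line through $q$ and another point of
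$T$. Replace $q$ by the copy $q+\varepsilon T'$ of $T'$. If $\varepsilon>0$ is small enough, the result is a terrain in which
\begin{itemize}
\item two points of $T\setminus\{q\}$, or two points of $T'$, see each other if and only if they did before; and
\item $p\in T\setminus\{q\}$ sees $q'\in T'$ if and only if $p$ sees $q$ in $T$ and $q'$ is exposed to $p$.
\end{itemize}
\end{thm}
\Proof
Consider three of the points, as $\varepsilon\to 0$. If at most one is in the copy of $T'$, their orientation is eventually that of the
corresponding points of $T$. If all three are in the copy, it is their orientation in $T'$. If exactly two are in the copy and the third is $p$,
then the line from $p$ to either of the two tends to $pq$, which is not parallel to the line through the two. So the orientation is eventually
the one obtained by using the direction of $pq$. The assertions follow, and this proves \ref{replace}.~\bbox

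We call this operation {\em replacing $q$ by $T'$}. The hypothesis about parallel lines can always be arranged by perturbing $T'$ slightly, and we
do so without comment; the inequalities that we use are strict, and so survive the perturbation.

In a {\em marked terrain}, some points are {\em marked}, and some of the other points are called {\em ports}. Its {\em graph} has the marked points
as vertices, adjacent when they see each other. For a port $q$, let $N(q)$ be the set of marked points that $q$ sees. Given a colouring of the
graph, the colours that $q$ {\em sees} are those used on $N(q)$.

\begin{thm}\label{gadget}
For all integers $m\ge 0$ and $n\ge 1$, there is a marked terrain such that
\begin{itemize}
\item its graph has clique number at most $m$;
\item no two ports see each other, and for each port $q$, the set $N(q)$ is stable and lies to the left of $q$; and
\item in every colouring of its graph with at most $n$ colours, some port sees at least $m$ colours.
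\end{itemize}
\end{thm}
\Proof
We fix $n$ and use induction on $m$. For $m=0$, take a single port. Now let $m\ge1$, and let $T'$ satisfy the theorem for $m-1$.

\step{1}{For each $i\ge 0$ there is a marked terrain $U_i$, with its ports divided into ``left'' and ``right'' ports, such that
\begin{itemize}
\item its graph has clique number at most $m$;
\item no two ports see each other, and each set $N(q)$ is stable, lying to the left of $q$ if $q$ is a left port, and to the right of $q$ otherwise; and
\item in every colouring of its graph with at most $n$ colours, either some left port sees at least $m$ colours, or some right port sees at least
$i$ colours.
\end{itemize}}
Let $U_0$ be a single right port. We obtain $U_{i+1}$ from $U_i$ by treating each right port $q$ of $U_i$ in turn, as follows. Let $R=N(q)$. After
shearing the whole terrain, we may assume that for some $\sigma>1$, all the lines from $q$ to points of $R$ have slope in $(1,\sigma)$. Let
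$K=4\sigma$ and $\eta=1/(6(K+2))$. Flatten $T'$ vertically until all lines through two of its points have slope in $(-\eta,\eta)$, and replace $q$
by $T'$. We make this copy so small that the lines from its points to $R$ still have slope in $(1,\sigma)$. Since $\eta<1$, every point of the copy
is exposed to every point of $R$. So by \ref{replace}, each point of the copy sees all of $R$, and sees no other marked point or port outside the
copy.

Let $p$ be a port of this copy, and let $S$ be the set of marked points of the copy that it sees. Thus $p$ sees $S$ on its left, along lines with
slope in $(-\eta,\eta)$, and $R$ on its right, along lines with slope in $(1,\sigma)$. It sees no other marked point, and no port. We replace each such
$p$ by the five points
$$c=(-K-1,\,1/6),\quad a=(-K,\,-K/2),\quad v=(0,0),\quad b=(1,\,1/3),\quad d=(2,\,2\sigma+1).$$
Here $v$ is marked, $a$ is a right port, $b$ is a left port, and $c,d$ are neither marked nor ports.

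A line through $a$ with slope in $(1,\sigma)$ has height more than $2\sigma+x$ at each $x\ge 0$, and so passes above $v,b$ and $d$. A line with such a
slope through $v$ or $b$ passes below $d$. So of $a,v,b$, only $a$ is exposed to the points of $R$. Along a line with slope in $(-\eta,\eta)$, the
height changes by less than $1/6$ between $x=-K-1$ and $x=1$. So such a line through $b$ passes above $c,a$ and $v$, while such a line through $v$ or
$a$ passes below $c$. So of $a,v,b$, only $b$ is exposed to the points of $S$. Also $v$ sees $a$ and $b$; and $a$ does not see $b$, because $v$ is
above the line $ab$. By \ref{replace}, $v$ sees no other marked point, and
$$N(a)=R\cup\{v\},\qquad N(b)=S\cup\{v\}.$$
These sets are stable, and still no two ports see each other. This completes the definition of $U_{i+1}$, and verifies the second bullet. The first
bullet holds because the graph of each copy of $T'$ has clique number at most $m-1$, and its set of neighbours outside the copy is stable.

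For the third bullet, take a colouring of the graph of $U_{i+1}$ with at most $n$ colours. The left ports of $U_i$ survive, and see the same marked
points as before. So we may assume that for some right port $q$ of $U_i$, at least $i$ colours are used on $R=N(q)$. In the copy of $T'$ that replaced
$q$, there is a port $p$ such that at least $m-1$ colours are used on the corresponding set $S$. Let $a,v,b$ be the points that replaced $p$. Since $S$ is
complete to $R$, the colour of $v$ is not used on both. If it is not used on $S$, then $b$ sees at least $m$ colours. If it is not used on $R$, then
$a$ sees at least $i+1$ colours. This proves (1).

\bigskip
No port can see $n+1$ colours. So $U_{n+1}$, with only its left ports counted as ports, has the required properties. This proves \ref{gadget}.~\bbox

Since the graph of a marked terrain is an induced subgraph of a polygon visibility graph, \ref{lower} follows from:
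\begin{thm}\label{lower2}
For every integer $\omega\ge 1$, there is a marked terrain whose graph has clique number at most $\omega$ and chromatic number at least
$\binom{\omega+1}{2}$.
\end{thm}
\Proof
For $\omega=1$, take one marked point. Now let $\omega\ge 2$, and let $T'$ satisfy the theorem for $\omega-1$. Let $T$ be given by \ref{gadget}, with
$m=\omega$ and $n=\binom{\omega+1}{2}$. For each port $q$ of $T$, shear a copy of $T'$ until every line through two of its points has greater slope than
every line from $q$ to a point of $N(q)$, and replace $q$ by this copy. Since $N(q)$ lies to the left of $q$, every point of the copy is exposed to every
point of $N(q)$. So by \ref{replace}, the marked points of the copy are complete to $N(q)$, and have no other neighbours outside the copy. As $N(q)$ is
stable, the new graph has clique number at most $\omega$.

In a colouring of this graph with at most $n$ colours, at least $\omega$ colours are used on $N(q)$ for some port $q$ of $T$. At least
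$\binom{\omega}{2}$ other colours are used on the copy of $T'$ that replaced $q$. Hence at least $\omega+\binom{\omega}{2}=n$ colours are needed. This
proves \ref{lower2}, and hence \ref{lower}.~\bbox

\begin{thebibliography}{99}
\bibitem{ageev} A. A. Ageev, ``A triangle-free circle graph with chromatic number 5'',
{\em Discrete Math.} {\bf 152} (1996), 295--298.
\bibitem{bdw} M. Bria\'nski, J. Davies and B. Walczak, ``Separating polynomial $\chi$-boundedness from $\chi$-boundedness'',
{\em Combinatorica} {\bf 44} (2024), 1--8.
\bibitem{burling} J. P. Burling, {\em On Coloring Problems of Families of Polytopes}, PhD thesis, University of Colorado (1965).
\bibitem{davies} J. Davies, ``Improved bounds for colouring circle graphs'',
{\em Proc. Amer. Math. Soc.} {\bf 150} (2022), 5121--5135.
\bibitem{dkmw} J. Davies, T. Krawczyk, R. McCarty and B. Walczak, ``Coloring polygon visibility graphs and their generalizations'',
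{\em J. Combinatorial Theory, Ser. B} {\bf 161} (2023), 268--300.
\bibitem{grounded} J. Davies, T. Krawczyk, R. McCarty and B. Walczak, ``Grounded L-graphs are polynomially $\chi$-bounded'',
{\em Discrete Comput. Geom.} {\bf 70} (2023), 1523--1550.
\bibitem{circle} J. Davies and R. McCarty, ``Circle graphs are quadratically $\chi$-bounded'',
{\em Bull. London Math. Soc.} {\bf 53} (2021), 673--679.
\bibitem{kpw} J. K\'ara, A. P\'or and D. R. Wood, ``On the chromatic number of the visibility graph of a set of points in the plane'',
{\em Discrete Comput. Geom.} {\bf 34} (2005), 497--506.
\bibitem{kostochka} A. V. Kostochka, ``Upper bounds on the chromatic number of graphs'' (in Russian),
{\em Trudy Inst. Mat. (Novosibirsk)} {\bf 10} (1988), 204--226.
\bibitem{online} T. Krawczyk and B. Walczak, ``On-line approach to off-line coloring problems on graphs with geometric representations'',
{\em Combinatorica} {\bf 37} (2017), 1139--1179.
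\bibitem{survey} A. Scott and P. Seymour, ``A survey of $\chi$-boundedness'',
{\em J. Graph Theory} {\bf 95} (2020), 473--504.
\bibitem{stars} A. Scott, P. Seymour and S. Spirkl, ``Polynomial bounds for chromatic number. II. Excluding a star-forest'',
{\em J. Graph Theory} {\bf 101} (2022), 318--322.
\end{thebibliography}
\end{document}
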